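# A purity-only bound of optimal order on the Wigner entropy of nearly pure quantum states

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n$-mode state with non-negative Wigner function $W$ and purity $\mu$ has Wigner entropy $S[W]\ge n\ln2\pi-\ln\mu$. For one mode, Qian and Gagatsos showed that this certifies the vacuum value $1+\ln\pi$ when $\mu\le2/e$, and that no improvement is possible without quantum-realizability information. We use such information to treat the high-purity regime. With $L=\ln\frac1{1-\mu}$, every Wigner non-negative state obeys
$$S[W]\ge n(1+\ln\pi)-C\,\frac{n^2}{n+L},$$
where $C$ is an absolute constant. No energy or moment condition is needed. Conversely, for every $n$ and every purity in a fixed interval $[\mu_0,1)$, we construct states whose entropy deficit has this order. The largest violation of the Wigner entropy conjecture at high purity is thus determined up to a constant factor, jointly in the purity and the number of modes.

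## I. Introduction

The uncertainty principle can be expressed through entropies. The Białynicki-Birula–Mycielski inequality does so for the position and momentum densities [1], and Lieb's theorem for the Husimi function [2]. When the Wigner function $W$ is non-negative, it is a joint density for position and momentum. Its Shannon entropy $S[W]$ is invariant under Gaussian unitaries, which suggested the following statement [3, 4].

**Conjecture 1.** *Every Wigner non-negative state of $n$ modes satisfies $S[W]\ge n(1+\ln\pi)$.*

Pure Wigner non-negative states are Gaussian [5] and give equality. For one mode, the inequality was proved for passive states [4], for states on the two lowest Fock levels [6], and for beam-splitter states [7]. Its Rényi version holds for orders $\alpha\ge2$ [8].

Qian and Gagatsos [9] asked what the purity $\mu=\operatorname{Tr}\rho^2$ alone can certify. The limit of their purity-only hierarchy, written for $n$ modes, is
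$$S[W]\ge n\ln2\pi-\ln\mu .\tag{1}$$
(See also [8] and the earlier note cited in [12].) For $n=1$ this gives the conjectured inequality when $\mu\le2/e$. They also showed that flat-top densities attain (1), so it cannot be improved using only non-negativity, normalization and the pointwise Wigner bound. As $\mu\to1$, Eq. (1) stays $n(1-\ln2)$ below the value taken by pure states.

Conjecture 1 has since been disproved by He [10], by Liu and Qiao [11], and by Van Herstraeten, Cerf and Chabaud [12]. The counterexamples can be arbitrarily pure, so the remaining question at high purity is how large a violation can be. He [10] found the sharp single-mode order at small *energy*. Purity does not control energy, and to our knowledge (1) has remained the best published bound in terms of purity.

**Our contribution.** For $\mu<1$ put
$$\epsilon=1-\mu,\qquad L=\ln(1/\epsilon),\qquad \Delta[W]=n(1+\ln\pi)-S[W].$$
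Let $\Delta_n(\mu)$ be the supremum of the deficit $\Delta[W]$ over Wigner non-negative $n$-mode states of purity $\mu$. We prove that there are absolute constants $c,C>0$ and $\mu_0<1$ such that
$$c\,\frac{n^2}{n+L}\;\le\;\Delta_n(\mu)\;\le\;C\,\frac{n^2}{n+L}\qquad(n\ge1,\ \mu_0\le\mu<1).\tag{2}$$
The upper bound holds for all $\mu<1$. Three consequences follow.

1. The gap $n(1-\ln2)$ left by (1) is replaced by one that vanishes as $\mu\to1$.
2. For one mode the largest violation has order $1/L$. The thermally repaired examples of [10, 11] give order $1/L^3$.
3. A violation proportional to $n$ persists up to purity $1-e^{-\Theta(n)}$, and no further.

The constants are not optimized. The gain over (1) occurs when $L/n$ is large, and we do not enlarge the interval $\mu\le2/e$ on which the exact inequality is certified.

The upper bound on $\Delta_n$ combines an exponentially tilted form of the pointwise Wigner bound with a zero-free argument in the spirit of Hudson's proof [5]. The step from a zero-free disc to cumulant bounds is familiar from quantitative Marcinkiewicz theorems [13]. The lower bound uses multimode versions of the cubic phase states of [14], and borrows from [10–12] the idea of removing small negative regions by mixing.

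Section II fixes notation and records the physical constraints we use. Section III proves the entropy bound, then its optimality, and derives purity thresholds. Section IV concludes.

## II. Definitions and conditions

We set $\hbar=1$ and $z=(q,p)\in\mathbb R^{2n}$. Let $\Pi_z$ be the parity operator centred at $z$, which is unitary and self-adjoint. The Wigner function of a trace-class operator $X$ is [15]
$$W_X(z)=\pi^{-n}\operatorname{Tr}(X\Pi_z)=(2\pi)^{-n}\!\int du\,\langle q+\tfrac u2|X|q-\tfrac u2\rangle\,e^{-ip\cdot u},\tag{3}$$
and $\operatorname{Tr}(XX')=(2\pi)^n\int W_XW_{X'}$.

Let $\rho$ be a state with $W=W_\rho\ge0$. Then $W$ is a probability density and $\pi^nW\le1$, so $S[W]=-\int W\ln W$ is well defined, possibly $+\infty$. Equation (1) is Jensen's inequality $S[W]\ge-\ln\int W^2$. We write $Z$ for a random point with density $W$.

A *quadrature* is a non-constant real affine function $x(z)$. Its law under $W$ is the spectral distribution of the operator $\hat x$ in $\rho$. A Gaussian unitary maps any quadrature to $q_1$ while preserving purity and Wigner non-negativity.

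We use two further constraints. First, the overlap formula and $\int|W|=1$ give
$$|\operatorname{Tr}(\rho X)|\le2^n\sup_z|\operatorname{Tr}(X\Pi_z)|.\tag{4}$$
Second, for operators $O_1,O_2$ of norm at most one,
$$\big|\operatorname{Tr}(\rho O_1\rho O_2)-\operatorname{Tr}(\rho O_1)\operatorname{Tr}(\rho O_2)\big|\le8\epsilon.\tag{5}$$
Indeed, the largest eigenvalue of $\rho$ is at least $\mu$, so $\rho$ is within $2\epsilon$ in trace norm of a rank-one projector. The two terms agree for that projector, and each changes by at most $4\epsilon$.

We also use two standard facts.

- **Borel–Carathéodory inequality.** If $u(s)=\sum_ku_ks^k$ is holomorphic on $|s|\le r$, then $|u_k|\le2r^{-k}\big(\sup\operatorname{Re}u-\operatorname{Re}u_0\big)$ for $k\ge1$.
- **Nets.** The unit sphere of a $d$-dimensional normed space has an $a$-net with at most $(1+2/a)^d$ points.

The letters $c,C$ denote positive absolute constants that may change from line to line.

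## III. Lower bounds and purity thresholds

### A. A tilted pointwise bound

**Lemma 1.** *For every quadrature $x$, point $z$, real $s$ and $T>0$,*
$$\pi^nW(z)\le\mathbb E\big[e^{s(x(Z)-x(z))}\mathbf 1_{|x(Z)|\le T}\big]+2\sqrt{\mathbb P(|x|>T)}.\tag{6}$$

*Proof.* Let $P=\mathbf 1_{|\hat x|\le T}$ and $O=Pe^{s(\hat x-x(z))/2}$. Since $\Pi_z\hat x\Pi_z=2x(z)-\hat x$, we have $O\Pi_zO=P\Pi_zP$. The operator $O\rho O$ is positive, so
$$\operatorname{Tr}(\rho P\Pi_zP)=\operatorname{Tr}(O\rho O\,\Pi_z)\le\operatorname{Tr}(\rho O^2).$$
This is the first term of (6). The remainder is $\Pi_z-P\Pi_zP=(1-P)\Pi_z+P\Pi_z(1-P)$. By Cauchy–Schwarz, each summand has expectation of modulus at most $\sqrt{\mathbb P(|x|>T)}$. ∎

**Remark 1.** Letting $T\to\infty$ gives $\pi^nW(z)\le\mathbb E\,e^{\theta\cdot(Z-z)}$ for all $\theta$. The case $\theta=0$ is the constraint used in [9].

Suppose that $Z$ has mean $m$ and covariance $\Sigma$, and that $\mathbb E\,e^{\theta\cdot(Z-m)}\le e^{\theta\cdot\Sigma\theta/2}$ for all $\theta$. Taking $\theta=\Sigma^{-1}(z-m)$ gives $-\ln(\pi^nW)\ge\frac12(z-m)\cdot\Sigma^{-1}(z-m)$, whose mean is $n$. Such states therefore satisfy Conjecture 1 at any purity. We will show that nearly pure states satisfy an approximate form of this hypothesis after truncation.

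### B. A zero-free disc for a single quadrature

In Lemmas 2–5 we assume $L\ge An$. The absolute constant $A$ is chosen last, and the other constants in these lemmas do not depend on it. Set
$$\eta=10^{-3},\qquad r=\sqrt{L/2},\qquad B=10^{-3}r,\qquad T=B/20 .$$
Thus $T^2$ is a fixed multiple of $L$, and $T^2/n$ is as large as needed. Call a quadrature *narrow* if $\mathbb E\,e^{-x^2}\ge1-\eta$.

**Lemma 2.** *If $x$ is narrow, the entire function $f(s)=\mathbb E\,e^{-x^2+sx}$ has no zeros in $|s|\le r$. On $|s|\le B$, the function $u=\ln f$ satisfies*
$$|u''|\le\frac1{100},\qquad|u'|\le\frac1{25}+\frac{|s|}{100},\qquad|u|\le\frac1{500}+\frac{|s|}{25}+\frac{|s|^2}{200}.\tag{7}$$

*Proof.* We may take $x=q_1$. For $s=2a+ib$ let $F=e^{-(\hat x-a)^2+ib\hat x}$. Then $\|F\|\le1$ and $\operatorname{Tr}(\rho F)=e^{-a^2}f(s)$.

The map $\rho\mapsto F\rho F^\dagger$ multiplies the kernel in (3) by $e^{-2(q_1-a)^2-u_1^2/2+ibu_1}$. Hence $H(s):=\operatorname{Tr}(\rho F\rho F^\dagger)$ equals
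$$(2\pi)^{n-\frac12}\int dz\,dt\;W(q,p)\,W(q,p-te_1)\,e^{-2(q_1-a)^2-(t-b)^2/2}.$$
Because $W\ge0$, Cauchy–Schwarz gives
$$H(0)^2e^{-|s|^2}\le H(s)H(-s)\le H(s).$$
By (5), $H(0)\ge\frac12$. Using (5) again, for $|s|\le r$,
$$e^{-2a^2}|f(s)|^2\ge H(s)-8\epsilon\ge\tfrac14e^{-L/2}-8e^{-L}>0 .$$

Since $|f(s)|\le e^{|s|^2/4}$ and $-2\eta\le u(0)\le0$, Borel–Carathéodory gives $|u_k|\le r^{2-k}$. The inequality $x^2e^{-x^2}\le1-e^{-x^2}$ shows that $u'(0)^2$ and $u''(0)$ both lie in $[0,\eta/(1-\eta)]$. Therefore, on $|s|\le B$,
$$|u''(s)|\le\frac\eta{1-\eta}+\sum_{k\ge3}k(k-1)10^{-3(k-2)}<\frac1{100}.$$
Integrating gives the rest of (7). ∎

### C. Tails and a common truncation

**Lemma 3.** *If $x$ is narrow, then $\mathbb E[x^2\mathbf 1_{|x|\le T}]\le2$ and $\mathbb P(|x|>T)\le e^{-5T^2}$.*

*Proof.* For $1\le t\le T$, Markov's inequality and (7) give
$$\mathbb P(t\le|x|\le2t)\le e^{4t^2-20t^2}\big(f(20t)+f(-20t)\big)\le2e^{-13t^2}.$$
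Summing over dyadic $t$ proves the first claim. For $t\ge T$ the quadrature $Tx/t$ is also narrow, so
$$\mathbb P(t\le|x|\le2t)\le2e^{-13T^2}\qquad(t\ge T).\tag{8}$$

We must still exclude mass spread over very many of these windows. Let $I=\mathbf 1_{|\hat x|\le2}$ and $J=\mathbf 1_{|\hat x|>T}$. Narrowness gives $\operatorname{Tr}(\rho I)\ge\frac12$. By (5), and by (4) with $X=J\rho I$,
$$\tfrac12\,\mathbb P(|x|>T)-8\epsilon\le\operatorname{Tr}(\rho J\rho I)\le2^n\sup_z|\operatorname{Tr}(\rho I\Pi_zJ)|.$$
Now $I\Pi_zJ=\Pi_zJ_z$, where $J_z$ is the spectral projector of $\hat x$ onto $\{|x|>T,\ |x-2x(z)|\le2\}$. Since $T\ge4$, this set lies in a single window of the form (8). By Cauchy–Schwarz the supremum is at most $\sqrt2\,e^{-13T^2/2}$. Thus
$$\mathbb P(|x|>T)\le2^{n+2}e^{-13T^2/2}+16e^{-L}\le e^{-5T^2}.\qquad∎$$

For $v\ne0$, define $\sigma(v)>0$ by
$$\max_{m\in\mathbb R}\mathbb E\,e^{-(v\cdot Z-m)^2/\sigma(v)^2}=1-\eta .\tag{9}$$
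This is possible because $v\cdot Z$ has a density, so the maximum increases continuously from $0$ to $1$ with the scale. Put $\sigma(0)=0$, and note that $\sigma(tv)=|t|\sigma(v)$. With $m(v)$ a maximizer in (9), the quadrature $x_v(z)=(v\cdot z-m(v))/\sigma(v)$ is narrow.

**Lemma 4.** *There is a set $\Omega$ with $\mathbb P(Z\notin\Omega)\le e^{-T^2}$ such that, for every $v\ne0$,*
$$|x_v|\le CT\ \text{ on }\Omega,\qquad\operatorname{Var}(x_v\mid\Omega)\ge\eta/2 .$$

*Proof.* We first show that $\sigma$ is comparable to a norm. Let $v\neq0$ lie in the convex hull of $\{\sigma\le1\}$. By Carathéodory's theorem, $v=\sum_it_iv_i$ with at most $2n+1$ terms, where $t_i\ge0$, $\sum_it_i\le1$ and $0<\sigma(v_i)\le1$.

Up to an additive constant, $v\cdot Z$ equals $\xi=\sum_it_i\sigma(v_i)x_{v_i}$, and $\xi^2\le\sum_it_ix_{v_i}^2$. Split according to whether all $|x_{v_i}|\le T$. Lemma 3 then gives
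$$\mathbb E\big(1-e^{-\eta\xi^2/4}\big)\le\frac\eta2+(2n+1)e^{-5T^2}\le\eta .$$
Hence $\sigma(v)\le2/\sqrt\eta$. The gauge $\|\cdot\|$ of the convex hull is therefore a norm, and $\|v\|\le\sigma(v)\le C\|v\|$.

Take a $\frac12$-net $\{v_j\}$ of its unit sphere with at most $5^{2n}$ points, and let
$$\Omega=\{z:\ |x_{v_j}(z)|\le T\text{ for all }j\}.$$
Then $\mathbb P(Z\notin\Omega)\le5^{2n}e^{-5T^2}\le e^{-T^2}$. For $z,z'\in\Omega$,
$$\sup_{\|v\|=1}|v\cdot(z-z')|\le2\max_j|v_j\cdot(z-z')|\le CT .$$
So each $x_v$ varies by at most $CT$ on $\Omega$. By Lemma 3, $\Omega$ meets $\{|x_v|\le T\}$, which proves the first bound.

Finally, (9) gives, for every real $m$,
$$\mathbb E[(x_v-m)^2\mid\Omega]\ge\mathbb E\big(1-e^{-(x_v-m)^2}\big)-e^{-T^2}\ge\eta/2 .\qquad∎$$

### D. Cumulants of the truncated distribution

Let $\bar z$ and $\Sigma$ be the mean and covariance of $Z$ given $\Omega$. Let $Y$ have the law of $\Sigma^{-1/2}(Z-\bar z)$ given $\Omega$. For every unit vector $e$, the variable $e\cdot Y$ is the standardization of $x_v$ with $v=\Sigma^{-1/2}e$. Lemma 4 therefore gives $|Y|\le C\sqrt L$. Define
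$$K(\theta)=\ln\mathbb E\,e^{\theta\cdot Y},\qquad\kappa_{ijk}=\mathbb E\,Y_iY_jY_k,\qquad\kappa(\theta)=\sum_{ijk}\kappa_{ijk}\theta_i\theta_j\theta_k .$$

**Lemma 5.** *For every unit vector $e$ and $k\ge3$, the $k$th Taylor coefficient of $t\mapsto K(te)$ has modulus at most $C(c\sqrt L)^{2-k}$. In particular, for $|\theta|\le c\sqrt L$,*
$$|\kappa(\theta)|\le\frac{C|\theta|^3}{\sqrt L},\qquad\Big|K(\theta)-\frac{|\theta|^2}2-\frac{\kappa(\theta)}6\Big|\le\frac{C|\theta|^4}L .\tag{10}$$

*Proof.* Fix $x=x_v$, with $f$ and $u$ as in Lemma 2. For complex $s$ with $|s|\le T/10$, put
$$M(s)=\mathbb E[e^{sx}\mathbf 1_\Omega],\qquad N(s)=\frac1{\sqrt{4\pi}}\int_{-B/2}^{B/2}dt\,f(s+t)\,e^{-t^2/4}.$$

*Step 1: $M$ is close to $N$.* We have $N(s)=\mathbb E[e^{sx}\chi(x)]$, where
$$\chi(x)=\frac1{\sqrt{4\pi}}\int_{-10T}^{10T}dt\,e^{-(t-2x)^2/4}\in[0,1].$$
Gaussian tail bounds give $1-\chi\le2e^{-16T^2}$ for $|x|\le T$, and $\chi\le e^{-x^2/4}$ for $|x|\ge10T$. In particular $|e^{sx}|\chi(x)\le e^{10|s|T}$ for all $x$.

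Also $|e^{sx}|\le e^{C|s|T}$ on $\Omega$, and the complement of $\Omega\cap\{|x|\le T\}$ has probability at most $2e^{-T^2}$. Therefore
$$|M(s)-N(s)|\le Ce^{C|s|T-T^2}.\tag{11}$$

*Step 2: a saddle-point estimate for $N$.* Let $\varphi(t)=u(s+t)-t^2/4$. By (7), $t\mapsto2u'(s+t)$ is a contraction of the disc $|t|\le1+|s|$ into itself. Its fixed point $t_*$ satisfies
$$\varphi'(t_*)=0,\qquad|t_*|\le B/100,\qquad|\varphi(t_*)|\le1+|s|^2 .$$
Replace the integration segment by its translate by $t_*$, together with two connecting segments. The new contour stays where (7) applies. On the connecting segments $\operatorname{Re}t^2\ge0.24B^2$, so $\operatorname{Re}\varphi\le-B^2/20=-20T^2$ there.

On the translated segment, $|\varphi(t_*+t)-\varphi(t_*)+t^2/4|\le t^2/200$. Moreover,
$$\frac1{\sqrt{4\pi}}\int_{\mathbb R}dt\,e^{-t^2/4}\big(e^{t^2/200}-1\big)=\Big(\frac{50}{49}\Big)^{1/2}-1<0.02 .$$
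So this segment contributes to $N(s)$ a number of modulus between $0.9\,|e^{\varphi(t_*)}|$ and $1.1\,|e^{\varphi(t_*)}|$.

*Step 3: conclusion.* Combining this with (11), for a small absolute $c_0$ and $|s|\le c_0T$,
$$\tfrac12e^{-1-|s|^2}\le|M(s)|\le2e^{1+|s|^2}.$$
Thus $\ln M$ is holomorphic on this disc. By Borel–Carathéodory, its $k$th Taylor coefficient has modulus at most $4(c_0T)^{2-k}$. Standardizing $x$ multiplies this bound by at most $(2/\eta)^{k/2}$, by Lemma 4. This proves the coefficient bound, and summing over $k\ge4$ gives (10). ∎

### E. The purity-only entropy bound

**Proposition 1 (Entropy bound).** *There is an absolute constant $C$ such that every Wigner non-negative $n$-mode state of purity $\mu<1$ satisfies*
$$S[W]\ge n(1+\ln\pi)-C\,\frac{n^2}{n+\ln\frac1{1-\mu}} .$$

*Proof.* If $L<An$, Eq. (1) gives $\Delta[W]\le n\le(1+A)n^2/(n+L)$. Assume from now on that $L\ge An$.

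Let $z\in\Omega$ and $y=\Sigma^{-1/2}(z-\bar z)\neq0$. Choose $v$ and $s$ so that
$$s\big(x_v(Z)-x_v(z)\big)=y\cdot\Sigma^{-1/2}(Z-z).$$
The variance bound in Lemma 4 gives $|s|\le C|y|$. Apply Lemma 1 and split the expectation into $\Omega$ and its complement. Lemmas 3 and 4 give
$$\pi^nW(z)\le e^{K(y)-|y|^2}+e^{C|y|T-T^2}+2e^{-5T^2/2}.$$

Jensen's inequality gives $K\ge0$. Hence, for a small absolute $c_1$ and $|y|\le c_1T$, the right side is at most $e^{K(y)-|y|^2}(1+e^{-T^2/4})$. By (10), at these points
$$-\ln(\pi^nW(z))\ge Q(y)-e^{-T^2/4},\qquad Q(y):=\frac{|y|^2}2-\frac{\kappa(y)}6-\frac{C|y|^4}L .$$
At all other points we use $-\ln(\pi^nW)\ge0$. Integrating against $W$ yields
$$S[W]-n\ln\pi\ge\mathbb P(\Omega)\,\mathbb E\big[Q(Y)\mathbf 1_{|Y|\le c_1T}\big]-e^{-T^2/4}.\tag{12}$$

We may take $c_1$ so small that (10) gives $K(\theta)\le|\theta|^2$ for $|\theta|\le c_1T$. Chernoff's bound and a Euclidean $\frac12$-net then give
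$$\mathbb P(|Y|>c_1T)\le5^{2n}e^{-c_1^2T^2/16}\le e^{-cL}.$$
Since $|Q(Y)|\le CL$, removing the indicator and the factor $\mathbb P(\Omega)$ from (12) costs at most $CLe^{-cL}\le C/L$.

It remains to estimate the three terms of $\mathbb E\,Q(Y)$.

- By standardization, $\mathbb E|Y|^2=2n$.
- Polarizing the first bound in (10) gives $\sum_k\kappa_{ijk}^2\le C/L$ for each $i,j$. Hence $\mathbb E\,\kappa(Y)=\sum_{ijk}\kappa_{ijk}^2\le Cn^2/L$.
- Lemma 5 gives $\mathbb E\,Y_i^4\le C$, so $\mathbb E|Y|^4\le2n\sum_i\mathbb E\,Y_i^4\le Cn^2$.

Thus $S[W]-n\ln\pi\ge n-Cn^2/L$, which proves the claim because $L\ge n$. ∎

### F. Optimality among physical states

The flat-top extremizers of [9] belong to a relaxed class of functions. Proposition 1 is matched by density operators.

**Proposition 2 (Sharpness).** *There are absolute constants $c>0$ and $\mu_0<1$ with the following property. For every $n\ge1$ and $\mu\in[\mu_0,1)$, some Wigner non-negative $n$-mode state of purity exactly $\mu$ satisfies*
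$$S[W]\le n(1+\ln\pi)-c\,\frac{n^2}{n+\ln\frac1{1-\mu}} .$$

We use two published results about a standard Gaussian vector $G\in\mathbb R^n$.

*Tree formula* [16]. For a polynomial $h$ and $k\ge2$, the $k$th cumulant of $h(G)$ is
$$c_k=\sum_{\mathcal T}\int_{[0,1]^{k-1}}dt\;\mathbb E_{\mathcal T,t}\Big[\prod_{\{i,j\}\in\mathcal T}\nabla_i\cdot\nabla_j\ \prod_{i=1}^kh(G_i)\Big].\tag{13}$$
The sum is over the $k^{k-2}$ trees on $\{1,\dots,k\}$, with one parameter $t_e$ per edge. The $G_i$ are jointly Gaussian and each is standard. For $i\ne j$, their cross-covariance is the identity times the smallest $t_e$ on the path from $i$ to $j$.

*Maurey–Pisier inequality* [17]. If $\phi$ is Lipschitz and $\mathbb E\,\phi(G)=0$, then
$$\mathbb E\,e^{\phi(G)}\le\mathbb E\,e^{\pi^2|\nabla\phi(G)|^2/8}.\tag{14}$$

*Proof of Proposition 2.* Fix a small absolute constant $\alpha$, then a large absolute constant $A'$, and finally $\mu_0$. Put
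$$R^2=\lceil A'(n+L)\rceil,\qquad\delta=\alpha/R .$$

*Step 1: a cubic form.* We claim that there is a real symmetric tensor $\Gamma$ on $\mathbb R^n$ with
$$|\Gamma(a,b,d)|\le\delta|a||b||d|,\qquad\sum_{ijk}\Gamma_{ijk}^2=\frac{\delta^2n^2}{484}.\tag{15}$$
Take independent uniform signs for $i\le j\le k$ and extend them symmetrically. For fixed unit vectors, the trilinear form is a sum of independent signs whose squared coefficients total at most $6$. By Hoeffding's inequality, its modulus exceeds $\sqrt{120n}$ with probability at most $2e^{-10n}$.

Since $2\cdot13^{3n}e^{-10n}<1$, some choice of signs obeys this bound on all triples from a $\frac16$-net. Its trilinear norm is then at most $2\sqrt{120n}<22\sqrt n$. Multiplying by $\delta/(22\sqrt n)$ gives (15). For complex vectors, the first bound holds with $3\delta$ in place of $\delta$.

*Step 2: a cubic phase state.* Let $g(s)=\Gamma(s,s,s)$ and
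$$\psi(q)=\pi^{-n/4}e^{-|q|^2/2-i\sqrt2\,g(q)}.$$
We have $g(q+\frac u2)-g(q-\frac u2)=\nabla g(q)\cdot u+\frac14g(u)$. With $y=\sqrt2\,p+2\nabla g(q)$, Eq. (3) becomes
$$W_\psi(z)=\Big(\frac2\pi\Big)^{n/2}e^{-|q|^2}w(y),\qquad w(y)=\int\frac{ds}{(2\pi)^n}\,e^{-|s|^2/2-ig(s)-iy\cdot s}.$$
The function $w$ is real and rapidly decreasing. Expanding its Fourier transform at zero gives
$$\int w=1,\qquad\int w\,|y|^2=n,\qquad\int w\,g=6\sum_{ijk}\Gamma_{ijk}^2 .\tag{16}$$

For real $\theta$ with $|\theta|\le R$,
$$|\operatorname{Re}g(\theta+is)|=|g(\theta)-3\Gamma(\theta,s,s)|\le\alpha R^2+3\alpha|s|^2 .\tag{17}$$
We may therefore shift the contour by $-i\theta$, obtaining
$$w(y)=(2\pi)^{-n/2}e^{|\theta|^2/2-\theta\cdot y}\;\mathbb E\,e^{iG\cdot(\theta-y)+g(\theta+iG)}.\tag{18}$$
Taking $\theta=Ry/|y|$ and using (17) gives
$$|w(y)|\le(2\pi)^{-n/2}e^{-R|y|/3}\qquad(|y|\ge R).\tag{19}$$

*Step 3: $w$ is almost non-negative.* We show that
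$$w(y)\ge-(2\pi)^{-n/2}e^{-R^2}\qquad(|y|\le R).\tag{20}$$
Put $\zeta=y+iG$ and $h(G)=g(\zeta)$. By (18) with $\theta=y$, it suffices to prove $\mathbb E\,e^h\ge-e^{-R^2}$. The moments and cumulants of $h$ are real, since $G\mapsto-G$ conjugates $h$. For integers $1\le m\le12R^2$,
$$(\mathbb E|\zeta|^m)^{1/m}\le R+\sqrt{n+m}\le5R .\tag{21}$$

The $j$th derivative of $h$ has multilinear norm at most $18\delta|\zeta|^{3-j}$ for $j\le3$, and vanishes for $j>3$. A contraction along a tree is bounded by the product of the norms at its vertices, as one sees by removing leaves one at a time.

The degrees in a tree sum to $2k-2$, so in (13) the powers of the $|\zeta_i|$ sum to $k+2$. Hölder's inequality and (21) give
$$\frac{|c_k|}{k!}\le\frac{k^{k-2}}{k!}(18\delta)^k(5R)^{k+2}\le25R^2(90e\alpha)^k\qquad(2\le k\le R^2).$$
The last bound also holds for $k=1$, directly from (21).

Let $U(\lambda)=\sum_{k=1}^{R^2}c_k\lambda^k/k!$. Then $|U|\le C\alpha R^2$ on $|\lambda|=4$, and the Taylor coefficients of $e^U$ up to order $R^2$ are $\mathbb E\,h^k/k!$. Cauchy's estimate gives
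$$\Big|e^{U(1)}-\sum_{k=0}^{R^2}\frac{\mathbb E\,h^k}{k!}\Big|\le e^{C\alpha R^2}4^{-R^2}.$$
On the other hand, Cauchy–Schwarz with (17) and (21) gives
$$\Big|\mathbb E\,e^h-\sum_{k=0}^{R^2}\frac{\mathbb E\,h^k}{k!}\Big|\le\frac{\mathbb E\big[|h|^{R^2+1}e^{|\operatorname{Re}h|}\big]}{(R^2+1)!}\le(375e\alpha)^{R^2+1}e^{C\alpha R^2}.$$
For small $\alpha$, the two errors total at most $e^{-R^2}$. Since $U(1)$ is real, $e^{U(1)}>0$, and (20) follows.

*Step 4: restoring non-negativity and fixing the purity.* Equations (19) and (20) give
$$W_\psi(z)\ge-\pi^{-n}e^{-|q|^2-R|y|/6-R^2/6}.$$
From $|p|\le|y|+5\delta|q|^2$ we obtain $\sqrt n\,|z|\le n/2+|q|^2+R|y|/6$.

Consider the probability density
$$\nu(z)=\frac{e^{-\sqrt n|z|}}{I_n},\qquad I_n=\frac{\pi^n(2n)!}{n!\,n^n}\in[\pi^n,(2\pi)^n].$$
Let $\tau$ be the mixture of coherent states whose centres have density $\nu$. Then $W_\tau=\nu*W_0$, where $W_0=\pi^{-n}e^{-|z|^2}$. Since $\int W_0|z|\le\sqrt n$, Jensen's inequality gives $W_\tau\ge e^{-n}\nu$. Hence
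$$W_\psi\ge-2^ne^{3n/2-R^2/6}\,W_\tau\ge-\beta_0W_\tau,\qquad\beta_0:=e^{-R^2/7}\le\epsilon/2 .$$
So for every $\beta\ge\beta_0$ the state
$$\rho_\beta=\frac{|\psi\rangle\langle\psi|+\beta\tau}{1+\beta}$$
is Wigner non-negative.

At $\beta=\beta_0$ its purity is at least $(1+\beta_0)^{-2}\ge\mu$. Moreover $\operatorname{Tr}\tau^2\le(2\pi)^n\int\nu^2\le\frac12$, so
$$\big(\operatorname{Tr}\rho_\beta^2\big)^{1/2}\le\frac{1+\beta/\sqrt2}{1+\beta}.$$
For $\epsilon\le1/25$, the purity at $\beta=4\epsilon$ is therefore at most $\mu$. By continuity, we can fix $\beta\in[\beta_0,4\epsilon]$ with $\operatorname{Tr}\rho_\beta^2=\mu$.

*Step 5: the entropy.* Let $\bar g(y)$ be the value of $g$ at the point nearest to $y$ in the centred ball of radius $R$. Then $\bar g$ is odd and Lipschitz, with $|\nabla\bar g|\le3\delta\min(|y|,R)^2$.

Put $\xi=(\min(|G|,R)-\sqrt n)_+$. Then $\xi\le R$, and Gaussian concentration gives $\mathbb P(\xi>a)\le e^{-a^2/2}$. For $0\le t\le1$ put $b=96t^2\delta^2$, so that $b\xi^4\le\xi^2/4$. By (14),
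$$\Lambda(t):=\ln\mathbb E\,e^{t\bar g(G)}\le bn^2+\ln\mathbb E\,e^{b\xi^4}\le bn^2+b\,\mathbb E\big[\xi^4e^{\xi^2/4}\big]\le Ct^2\delta^2n^2 .$$

Define
$$V(z)=|q|^2+\tfrac12|y|^2-t\bar g(y)+\Lambda(t).$$
Then $\pi^{-n}e^{-V}$ is a probability density on phase space. Non-negativity of relative entropy gives
$$S[W_{\rho_\beta}]-n\ln\pi\le\frac{\int W_\psi V+\beta\int W_\tau V}{1+\beta}.\tag{22}$$

By (19),
$$\Big|\int w\,(g-\bar g)\Big|\le\delta\int_{|y|>R}|y|^3|w|\le C^nR^3e^{-R^2/6}\le\epsilon .$$
Using (15) and (16), and taking $t$ to be a small absolute constant, we get
$$\int W_\psi V\le n-\frac{6t}{484}\delta^2n^2+Ct^2\delta^2n^2+\epsilon\le n-c\,\delta^2n^2+\epsilon .$$
Also $|\bar g|\le\alpha R^2$, $|y|^2\le4|p|^2+72\delta^2|q|^4$ and $\int W_\tau|z|^4\le Cn^2$. These give $\int W_\tau V\le CR^2$.

Substituting in (22), with $\delta^2=\alpha^2/R^2$ and $\beta\le4e^{-L}$, yields
$$\Delta[W_{\rho_\beta}]\ge c\,\frac{n^2}{n+L}-Ce^{-L}(n+L).$$
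The ratio of the second term to the first is at most $Ce^{-L}(1+L)^2$, uniformly in $n$. It is below $\frac12$ once $\mu\ge\mu_0$. ∎

Propositions 1 and 2 together prove (2).

### G. Purity thresholds at a given tolerance

**Corollary 1.** *There are absolute constants $c,C,\gamma_0>0$ such that the following holds for all $n\ge1$ and $0<\gamma\le\gamma_0$. Every Wigner non-negative state with $\mu\ge1-e^{-Cn/\gamma}$ satisfies*
$$S[W]\ge n(1+\ln\pi-\gamma),$$
*while some Wigner non-negative state with $\mu=1-e^{-cn/\gamma}$ violates this inequality.*

*Proof.* The first claim is Proposition 1, together with [5] for $\mu=1$. For the second, let $c_*$ be the constant in Proposition 2 and take $L=c_*n/(2\gamma)$. For small $\gamma_0$ we have $\mu\ge\mu_0$, and the deficit is at least $c_*n\gamma/(\gamma+c_*/2)>n\gamma$. ∎

Equation (1) certifies the same inequality only for $\mu\le(2e^{\gamma-1})^n$. Corollary 1 adds a second certified interval at the pure end, with an exponent of optimal order.

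**Remark 2.** Correlations between modes are essential in Proposition 2. In a product of single-mode states with total purity $\mu$, every factor has purity at least $\mu$. Proposition 1 with $n=1$ then bounds the total deficit by $Cn/(1+L)$. At $\mu=1-e^{-n}$, product states have bounded deficit, whereas $\Delta_n(\mu)$ grows linearly in $n$.

## IV. Conclusion

At high purity, the largest amount by which the Wigner entropy of a physical state can fall below the vacuum value has order $n^2/\big(n+\ln\frac1{1-\mu}\big)$. The improvement over (1) comes from two consequences of operator positivity: the pointwise Wigner bound survives exponential tilting, and traces such as $\operatorname{Tr}(\rho O_1\rho O_2)$ nearly factorize when the purity is close to one. Cubic phase states with a small admixture of coherent states show that the resulting order cannot be improved.

Our estimates leave open whether $\Delta_1(\mu)\ln\frac1{1-\mu}$ has a limit as $\mu\to1$. They also do not determine the unrestricted infimum of the Wigner entropy, or the smallest purity at which Conjecture 1 fails.
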